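\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\AC}{{AC}}
\newcommand{\BV}{{BV}}
\newcommand{\ACP}{{AC_{\triangle}}}
\newcommand{\BVP}{{BV_{\triangle}}}
\newcommand{\HP}{\mathcal{H}}
\newcommand{\NP}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Real}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
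\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{A spectral theorem for $\ACP(\sigma)$ operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B40}
\keywords{Well-bounded operators, $AC$-operators, functional calculus,
half-plane spectral families, functions of bounded variation.}

\begin{document}

\begin{abstract}
In this paper we prove a spectral theorem for operators with complex spectrum
whose spectral expansions may converge only conditionally. The operators are
those with a functional calculus for an affine invariant algebra
$\ACP(\sigma)$ built from convex polygons. They include the $\AC(\sigma)$
operators of Ashton and Doust and all normal operators on UMD spaces. We show
that $\sigma$ may always be taken to be the spectrum, that the operators of
type~(B) correspond bijectively to the additive half-plane spectral families of
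finite radius, and that integration against this family extends the calculus
to an algebra of functions of bounded variation. On Hilbert space additivity
follows from a purely Boolean condition. Each operator is then the norm limit
of its spectral Riemann sums, and has a H\"older functional calculus of order
less than one on its spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The well-bounded operators of Smart and Ringrose \cite{Sm,Ri} are the Banach
space operators $A$ for which there are a compact interval $J$ and a constant
$M$ such that
\begin{equation}\label{wb}
 \norm{p(A)}\le M\norm{p}_{\BV(J)}=M\bigl(\sup\nolimits_J|p|+\var_J p\bigr)
\end{equation}
for all polynomials $p$. They play the part of self-adjoint operators when
spectral expansions converge conditionally. For the operators of type~(B)
\cite{BD}, and so for all well-bounded operators on reflexive spaces, there is
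a complete spectral theorem. These operators correspond bijectively to the
spectral families of projections concentrated on compact intervals, and any
function of bounded variation can be integrated against such a family
\cite{Do}.

It has proved much harder to find the operators which should play the part of
normal operators. Berkson and Gillespie \cite{BG} studied the $\AC$ operators,
which are the operators $R+iS$ with $R$ and $S$ commuting and well-bounded. This
class depends on the choice of coordinate axes, and even on Hilbert space it
is not preserved by rotations \cite{BDG}. Ashton and Doust \cite{AD1} therefore
constructed affine invariant algebras $\AC(\sigma)\subseteq\BV(\sigma)$ for each
compact set $\sigma\subseteq\mC$. In \cite{AD} they attached to each
$\AC(\sigma)$ operator of type~(B) a family of projections indexed by
half-planes, and identified three things that a full theory should provide.
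The calculus should live on the spectrum, the operators should correspond
bijectively to suitable half-plane spectral families, and integration should
extend the calculus to functions of bounded variation. The first of these was
obtained for certain classes of spectra by Doust and Stoneham \cite{DS}.

We shall carry out all three parts of this programme, for arbitrary spectra and
on arbitrary Banach spaces, for a class which contains the $\AC(\sigma)$
operators. To do so we change the algebra. Example~\ref{grid} gives a compact
Hilbert space operator which has uniformly bounded spectral projections for
all half-planes but is not an $\AC(\sigma)$ operator for any $\sigma$. The
algebra which does match these projections is one in which variation is
measured by writing a function as an average of indicator functions of convex
polygons. We denote it by $\ACP(\sigma)$. Our results do not decide the
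questions in \cite{AD} about $\AC(\sigma(T))$ and $\BV(\sigma)$ calculi for the
original algebras.

Section~\ref{algebras} introduces the algebras $\BVP$ and $\ACP(\sigma)$. In
Section~\ref{operators} we show that $T$ is an $\ACP(\sigma)$ operator for some
$\sigma$ exactly when $T=R+iS$, where $R$ and $S$ commute and the operators
$R\cos t+S\sin t$ satisfy \eqref{wb} uniformly. This supplies a large stock of
examples.

In Section~\ref{support} we prove that every $\ACP(\sigma)$ operator is an
$\ACP(\sigma(T))$ operator. The point is an endpoint synthesis theorem: the
calculus annihilates every smooth function which vanishes on $\sigma(T)$,
whatever the derivatives of the function may be there.

Section~\ref{resolutions} contains the spectral theorem,
Theorem~\ref{spectral}. It requires one axiom beyond those of \cite{AD}, namely
that the first moments of the half-plane spectral family depend linearly on
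the direction. We call such families additive.

The theory is strongest on Hilbert space, which is the subject of
Section~\ref{hilbert}. There additivity is automatic once the projections
respect the Boolean relations between half-planes (Theorem~\ref{rigid}),
although this is false on general Banach spaces. It follows that our operators
are precisely those whose rotations are uniformly $\AC$ operators. Each of them
is an integral $\int z\,dE(z)$ which converges in the operator norm, and has a
$\Lip_\gamma(\sigma(T))$ functional calculus for some $\gamma<1$
(Theorems~\ref{hilbert-main} and~\ref{riemann}). In the final section we return
to general Banach spaces and construct the $\BVP$ functional calculus.

Throughout, $X$ is a nonzero complex Banach space, $B(X)$ is the algebra of
bounded operators on $X$, and $\sigma\subseteq\mC$ is compact and nonempty. We
identify $z=z_1+iz_2\in\mC$ with $(z_1,z_2)\in\mR^2$. Put $\lam(z)=z$, and for
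$\theta$ in the unit circle $\mT$ put $\lam_\theta(z)=z\cdot\theta$, the real
scalar product. The closed half-planes
\[ H(\theta,\mu)=\{z: z\cdot\theta\le\mu\} \]
form a set $\HP$, which we give the topology of $\mT\times\mR$. The algebra of
sets which they generate, the Nef polygons, is denoted by $\NP$. Unless a domain
is indicated, $C^\infty$ and $C_c^\infty$ refer to functions on the plane.

\section{$\BVP$ and $\ACP(\sigma)$}\label{algebras}

Let $\Omega$ be the disjoint union of the spaces $\HP^k$, $k\ge2$. For
$\omega=(H_1,\dots,H_k)\in\Omega$ write $|\omega|=k$ and
$P_\omega=H_1\cap\dots\cap H_k$.

\begin{defn}
The space $\BVP$ consists of the functions $f:\mC\to\mC$ for which there is a
complex Borel measure $\nu$ on $\Omega$ with $\int|\omega|\,d|\nu|<\infty$ and
\begin{equation}\label{rep}
 f(z)=\int_\Omega\chi_{P_\omega}(z)\,d\nu(\omega)\qquad\text{for every }z\in\mC.
\end{equation}
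We let $\norm{f}_\triangle$ be the infimum of $\int|\omega|\,d|\nu|$ over all
such $\nu$.
\end{defn}

The idea of measuring variation through expansions in indicator functions is
familiar in discrepancy theory; see for example \cite{PS}.

\begin{prop}\label{algebra}
$\BVP$ is a Banach algebra under pointwise operations, and
$\norm{f}_\infty\le\norm{f}_\triangle$. Invertible real affine changes of
variable act on it isometrically. It contains $\chi_A$ for every $A\in\NP$. It
also contains every $g\in C_c^\infty$, and
\begin{equation}\label{mixed}
 \norm{g}_\triangle\le2\norm{\partial_1\partial_2g}_{L^1}.
\end{equation}
\end{prop}

\begin{proof}
The bound for $\norm{f}_\infty$ and the invariance are clear, and $\BVP$ is a
quotient of a Banach space of measures by a closed subspace. Concatenating
$\omega$ and $\omega'$ gives the set $P_\omega\cap P_{\omega'}$, and
$|\omega|+|\omega'|\le|\omega||\omega'|$. Taking product measures therefore
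shows that the norm is submultiplicative. If $H,H'\in\HP$ cover the plane then
\begin{equation}\label{one}
 1=\chi_H+\chi_{H'}-\chi_H\chi_{H'},
\end{equation}
so $\BVP$ contains the constants, and hence $\chi_A$ for all $A\in\NP$. Finally,
if $W=\{z:z_1\le0,\ z_2\le0\}$ then
\begin{equation}\label{quadrant}
 g=(\partial_1\partial_2g)*\chi_W=\int\partial_1\partial_2g(h)\,\chi_{W+h}\,dh ,
\end{equation}
which gives \eqref{mixed}.
\end{proof}

\begin{defn}
Let $C^\infty(\sigma)$ be the algebra of restrictions of smooth functions to
$\sigma$, with the norm
\[ \norm{f}_{\triangle,\sigma}
   =\inf\{\norm{g}_\triangle: g\in C_c^\infty,\ g|\sigma=f\}. \]
Its completion is denoted by $\ACP(\sigma)$.
\end{defn}

These Banach algebras inherit the affine invariance of $\BVP$. If
$\sigma_1\subseteq\sigma_2$ then restriction is a quotient map from
$C^\infty(\sigma_2)$ to $C^\infty(\sigma_1)$, so it extends to a surjection
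between the completions. By \eqref{mixed} the polynomials in $z_1$ and $z_2$ are
dense. We neither need nor assert that every element of the completion is
determined by its values on $\sigma$. As in \eqref{wb}, a functional calculus
for $\ACP(\sigma)$ amounts to an estimate for polynomials by a norm which
depends only on their restrictions to $\sigma$.

A product of $k$ commuting projections may have a norm which is exponential in
$k$. The next lemma is the reason that this does not happen for half-planes.

\begin{lem}\label{gram}
Let $\omega\in\Omega$ and let $D$ be a closed square. Then
$\chi_{P_\omega\cap D}$ is a finite sum $\sum c_j\chi_{H_j}\chi_{H_j'}$ with
$H_j,H_j'\in\HP$ and $\sum|c_j|\le8|\omega|$.
\end{lem}

\begin{proof}
Put $P=P_\omega\cap D$. Suppose that $P$ has interior, and let $H_1,\dots,H_m$
be the half-planes determined by its edges, in cyclic order. Then
$m\le|\omega|+4$, and we have the Brianchon--Gram identity
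\[ \chi_P=1-\sum_{j=1}^m\chi_{H_j}+\sum_{j=1}^m\chi_{H_j}\chi_{H_{j+1}},
   \qquad H_{m+1}=H_1. \]
Indeed, if $z\notin P$ then the indices $j$ with $z\in H_j$ form a nonempty
proper cyclic interval. By \eqref{one} the coefficients have total size at most
$2m+3\le8|\omega|$. If $P$ is a segment or a point then $\chi_P$ is a product of
two functions of the form $\chi_H+\chi_{H'}-1$, and eleven terms suffice.
\end{proof}

We fix a smooth nonincreasing function $s:\mR\to[0,1]$ which is $1$ on
$(-\infty,1]$ and $0$ on $[2,\infty)$. For $H=H(\theta,\mu)$ and $\delta>0$ set
\[ s_{H,\delta}(z)=s\bigl((z\cdot\theta-\mu)/\delta\bigr). \]
Then $s_{H,\delta}\to\chi_H$ pointwise as $\delta\to0$. We shall use several
times the fact that if $f_n\to f$ boundedly and pointwise and
$\varphi\in C_c^\infty$, then $\varphi*f_n\to\varphi*f$ in $C^\infty$.

\section{$\ACP(\sigma)$ operators: definition and examples}\label{operators}

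\begin{defn}
An operator $T\in B(X)$ is an \emph{$\ACP(\sigma)$ operator} if it is the image
of $\lam$ under a bounded unital homomorphism from $\ACP(\sigma)$ to $B(X)$. It
is an \emph{$\ACP$ operator} if this holds for some $\sigma$.
\end{defn}

We begin by recalling some local spectral theory. A \emph{smooth calculus} for
$T$ is a continuous unital homomorphism $\psi:C^\infty\to B(X)$ with
$\psi(\lam)=T$. Suppose that $T$ has one. Let $\sigma_T(x)$ denote the local
spectrum of $x$, and for closed $F\subseteq\mC$ let
$X_T(F)=\{x:\sigma_T(x)\subseteq F\}$. By \cite[Sections 1.1 and 3.1]{CF},
$X_T(F)$ is a closed subspace which is invariant under every operator commuting
with $T$, we have $X_T(\emptyset)=\{0\}$, and
\begin{equation}\label{local}
 \psi(g)X\subseteq X_T(\supp g),\qquad
 \psi(g)x=0\ \text{ if }\ \supp g\cap\sigma_T(x)=\emptyset .
\end{equation}
In particular $\psi(g)=0$ if $g$ vanishes on a neighbourhood of $\sigma(T)$.

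If $R$ and $S$ are commuting well-bounded operators, then $p\mapsto p(R,S)$ is
bounded for the Hardy--Krause variation norm on some rectangle \cite{BG}. It
therefore extends to a smooth calculus for $R+iS$, which we call the smooth
calculus of $(R,S)$.

A family of operators is \emph{uniformly well-bounded} if all its members
satisfy \eqref{wb} with the same $J$ and $M$. We say that $T=R+iS$ is a
\emph{uniform splitting}, with constant $M$, if $R$ and $S$ commute and the
operators $\theta_1R+\theta_2S$, $\theta\in\mT$, form such a family. Polynomial
approximation then shows that the smooth calculus $\psi$ of $(R,S)$ satisfies
\begin{equation}\label{ridge}
 \norm{\psi(u\circ\lam_\theta)}\le M\norm{u}_{\BV(J)},
 \qquad u\in C^\infty(\mR),\ \theta\in\mT.
\end{equation}

\begin{thm}\label{splitting}
An operator is an $\ACP$ operator if and only if it has a uniform splitting. If
$\psi$ is the smooth calculus of a uniform splitting with constant $M$, then
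\begin{equation}\label{bound}
 \norm{\psi(g)}\le32M^2\norm{g}_\triangle,\qquad g\in C_c^\infty .
\end{equation}
\end{thm}

\begin{proof}
Suppose that $T$ has an $\ACP(\sigma)$ calculus, and let $R$ and $S$ be the
images of $\lam_1$ and $\lam_i$. Let $r=\max_\sigma|z|$ and $J=[-r-1,r+1]$.
Choose a smooth $\kappa:\mR\to[0,1]$ which is supported in $J$, is $1$ on
$[-r,r]$ and has variation $2$. For a polynomial $p$, the function
$(\kappa p)(z\cdot\theta)\,\kappa(z\cdot i\theta)$ agrees with
$p\circ\lam_\theta$ on $\sigma$. By \eqref{mixed} and rotation invariance its
norm is at most $8\norm{p}_{\BV(J)}$. Hence $T=R+iS$ is a uniform splitting.

Conversely, let $\psi$ come from a uniform splitting, and let
$\varphi\in C_c^\infty$ be a probability density. By \eqref{ridge},
$\norm{\psi(s_{H,\delta}s_{H',\delta})}\le4M^2$ for all $H,H'\in\HP$. Averaging
over translations and then letting $\delta\to0$ gives
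$\norm{\psi(\varphi*(\chi_H\chi_{H'}))}\le4M^2$. If the square $D$ is large
enough, then $\varphi*\chi_{P_\omega}$ and $\varphi*\chi_{P_\omega\cap D}$ agree
near $\sigma(T)$. Thus, by Lemma~\ref{gram},
\[ \norm{\psi(\varphi*\chi_{P_\omega})}\le32M^2|\omega| . \]
For $x\in X$ and $x^*\in X^*$, the functional
$f\mapsto\ip{\psi(\varphi*f)x}{x^*}$ is integration against a function in
$C_c^\infty$. If $f$ is given by \eqref{rep}, Fubini's theorem therefore yields
\begin{equation}\label{fubini}
 \ip{\psi(\varphi*f)x}{x^*}
 =\int\ip{\psi(\varphi*\chi_{P_\omega})x}{x^*}\,d\nu(\omega).
\end{equation}
Hence $\norm{\psi(\varphi*g)}\le32M^2\norm{g}_\triangle$, and \eqref{bound}
follows on letting $\varphi$ run through an approximate identity. By
\eqref{local}, $\psi$ induces an $\ACP(\sigma)$ calculus whenever $\sigma(T)$
lies in the interior of $\sigma$.
\end{proof}

\begin{ex}
Every $\AC(\sigma)$ operator is an $\ACP$ operator, since
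$\norm{p\circ\lam_\theta}_{\BV(\sigma)}\le\norm{p}_{\BV(J)}$ when
$\lam_\theta(\sigma)\subseteq J$ \cite[Section 7]{AD}. By
\cite[Section 4]{AD}, the class therefore contains the well-bounded,
trigonometrically well-bounded and scalar-type spectral operators.
\end{ex}

\begin{ex}
Let $X$ be a UMD space. Berkson, Gillespie and Muhly \cite{BGM} showed that if
$A\in B(X)$ and $\norm{e^{itA}}\le m$ for all real $t$, then $A$ is well-bounded
on any interval containing its spectrum, with a constant depending only on $X$
and $m$. If $R$ and $S$ commute and the groups $e^{itR}$ and $e^{itS}$ are
bounded, this applies uniformly to $\theta_1R+\theta_2S$. Taking $R$ and $S$ to
be hermitian, we see that every normal operator on a UMD space is an $\ACP$
operator. A concrete instance is the Cauchy--Riemann operator, acting on the
functions in $L^p(\mR^2)$, $1<p<\infty$, whose Fourier transforms are supported
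in a fixed disc.
\end{ex}

The next example shows that the class is strictly larger than that of
\cite{AD}. In particular, the well-boundedness of $R$, $S$ and $R+S$ does not
make $R+iS$ an $\AC(\sigma)$ operator. This was asked in \cite[Section 7]{AD}
and, for compact operators, in \cite{AD2}. The eigenvalues form stretched
grids, of the kind used in \cite{BMN}.

\begin{ex}\label{grid}
There is a compact $\ACP$ operator on a Hilbert space which is not an
$\AC(\sigma)$ operator for any $\sigma$.

Let $w(t)=|\tan(t/2)|^{3/4}$, and let $Y_n$ be the span of $e_j=e^{ijt}$,
$1\le j\le n$, in $L^2((-\pi,\pi),w)$. As $w$ is an $A_2$ weight, the coordinate
projections onto intervals of indices are bounded by a constant $L$ independent
of $n$ \cite{HMW}. The usual estimates for the Dirichlet kernel give
\[ \Bigl\lVert\sum e_j\Bigr\rVert^2\le Cn^{1/4},\qquad
   \Bigl\lVert\sum(-1)^je_j\Bigr\rVert^2\ge cn^{7/4}. \]
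On the Hilbert space $X_n=Y_n\otimes Y_n$, the map
$e_j\otimes e_k\mapsto(-1)^{j+k}e_j\otimes e_k$ consequently has norm at least
$c'n^{3/2}$. Define $T_n=R_n+iS_n$ on $X_n$ by
\[ R_n(e_j\otimes e_k)=\frac{j}{n^2}\,e_j\otimes e_k,\qquad
   S_n(e_j\otimes e_k)=\frac{(2n)^{-k}}{n}\,e_j\otimes e_k . \]

The eigenvalues in a lower half-plane are those with $(2n)^{-k}\le h_j$ (or
$(2n)^{-k}<h_j$), where $h_1,\dots,h_n$ is an arithmetic progression. Columns
with $h_j\le0$ contribute nothing. If the smallest positive term is set aside,
the other positive terms lie within a factor $n$ of one another, so the
interval which they span contains at most one of the numbers $(2n)^{-k}$. The
relevant pairs $(j,k)$ thus form at most three disjoint products of intervals.
On taking complements, and treating vertical lines directly, we find that every
half-plane spectral projection of $T_n$ has norm at most $1+3L^2$. Summation by
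parts now shows that $R=\bigoplus R_n$ and $S=\bigoplus S_n$ give a uniform
splitting of an operator $T$ on the Hilbert sum of the spaces $X_n$, and that
$\norm{T_n}=O(1/n)$. So $T$ is a compact $\ACP$ operator.

Suppose that $\psi$ were an $\AC(\sigma)$ calculus for $T$. By
\cite[Section 2]{AD} it would induce a smooth calculus. Choose smooth functions
$u,v:\mR\to[-1,1]$, of variation at most $2n$, with $u=(-1)^j$ near $j/n^2$ and
$v=(-1)^k$ near $(2n)^{-k}/n$, and let $g(z)=u(z_1)v(z_2)$. The product rule for
variation \cite[Proposition 2.2]{AD} gives $\norm{g}_{\BV(\sigma)}=O(n)$. By
\eqref{local}, however, $\psi(g)$ multiplies $e_j\otimes e_k\in X_n$ by
$(-1)^{j+k}$. Hence $\norm{\psi(g)}\ge c'n^{3/2}$, which is impossible for large
$n$.
\end{ex}

\section{The support of the functional calculus}\label{support}

A smooth calculus need not annihilate the functions which vanish on the
spectrum. For example, if $N^2=0\ne N$ then
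$g\mapsto g(0)I+\partial_1g(0)N$ is a smooth calculus for $N$. We shall show that
\eqref{ridge} excludes any such dependence on derivatives, however complicated
the spectrum is. The method is that of Beurling and Pollard \cite{Po}, applied
at an exponent where the two estimates involved just meet.

\begin{lem}\label{zeros}
Let $g\in C_c^\infty$ be real valued, and let $Z_\eps$ be the set of points
within distance $\eps$ of $g^{-1}(0)$. Then $\int_{Z_\eps}g^2=O(\eps^3)$ as
$\eps\to0$.
\end{lem}

\begin{proof}
Taylor's theorem gives $|g|\le\eps|\nabla g|+C\eps^2$ on $Z_\eps$. The part of
$Z_\eps$ where $|\nabla g|\le C\eps$ contributes $O(\eps^4)$. At each remaining
point $|g|\le3\eps|\partial_jg|$ for $j=1$ or $j=2$.

Let $u$ be the restriction of $g$ to a line parallel to the $j$th axis, and let
$B=\{|u|\le3\eps|u'|\}$. If $I$ is a component of $\{u'\ne0\}$, then $u$ is
monotone on $I$ and $m_I=\sup_I|u'|\le\int_I|u''|$. Thus
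\[ \int_{B\cap I}u^2\le3\eps\int_{I\cap\{|u|\le3\eps m_I\}}|u||u'|
   \le27\eps^3m_I^2 . \]
Since $u=0$ at the points of $B$ where $u'=0$, summing over $I$ gives
$\int_Bu^2\le27\eps^3\norm{u'}_\infty\norm{u''}_{L^1}$. Now integrate in the
other variable.
\end{proof}

\begin{thm}\label{synthesis}
Let $\psi$ be the smooth calculus of a uniform splitting of $T$, with constant
$M$. Then
\[ \norm{\psi(g)}\le32M^2\,\norm{\,g|\sigma(T)\,}_{\triangle,\sigma(T)},
   \qquad g\in C^\infty . \]
Consequently every $\ACP$ operator $T$ is an $\ACP(\sigma(T))$ operator.
\end{thm}

\begin{proof}
By \eqref{bound} it is enough to show that $\psi(g)=0$ when $g$ vanishes on
$\sigma(T)$. We may assume that $g$ is real and compactly supported. Fix unit
vectors $x\in X$ and $x^*\in X^*$. Then $w(f)=\ip{\psi(f)x}{x^*}$ defines a
distribution supported in $\sigma(T)$. Write $\widehat w(\xi)=w(e^{-i\xi\cdot z})$.

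Let $b$ be the right endpoint of $J$. By \eqref{ridge} and the Hahn--Banach
theorem, for each $\theta\in\mT$ there is $e_\theta\in L^\infty(J)$ with
$\norm{e_\theta}_\infty\le2M$ and
\[ w(u\circ\lam_\theta)=u(b)w(1)+\int_Ju'e_\theta,\qquad u\in C^\infty(\mR). \]
Thus $\widehat w(t\theta)=e^{-itb}w(1)-it\,\widehat{e_\theta}(t)$. By
Plancherel's theorem, $\int_1^\infty|\widehat w(t\theta)|^2t^{-2}\,dt$ is bounded
independently of $\theta$, and so
\[ \int_{|\xi|\ge1}|\widehat w(\xi)|^2|\xi|^{-3}\,d\xi<\infty . \]

Let $\varphi$ be a smooth probability density supported in the unit disc, and
put $\varphi_\eps(z)=\eps^{-2}\varphi(z/\eps)$. The functions
$|\eps\xi|^3|\widehat\varphi(\eps\xi)|^2$ are uniformly bounded and tend
pointwise to $0$. Plancherel's theorem and dominated convergence therefore give
$\norm{w*\varphi_\eps}_{L^2}=o(\eps^{-3/2})$. Since $w*\varphi_\eps$ is supported
in the set $Z_\eps$ of Lemma~\ref{zeros},
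\[ \Bigl|\int(w*\varphi_\eps)\,g\Bigr|\le o(\eps^{-3/2})\,O(\eps^{3/2})\to0 . \]
The integral converges to $w(g)$, so $w(g)=0$.
\end{proof}

\begin{cor}
Let $T$ have a uniform splitting with constant $M$.
\begin{enumerate}
\item If $\sigma(T)\subseteq\mR$ then $T$ is well-bounded.
\item For $\zeta\notin\sigma(T)$ we have
$\norm{(\zeta-T)^{-1}}\le CM^2/\dist(\zeta,\sigma(T))$, where $C$ is an absolute
constant.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $S=\psi(\lam_i)=0$. For (2), choose $h\in C^\infty$ equal to $1/z$
for $|z|\ge1$, and $\kappa\in C_c^\infty$ equal to $1$ on the unit disc. By
\eqref{mixed}, the functions $h_r(z)=h(z)\kappa(z/r)$, $r\ge1$, are bounded in
$\BVP$. If $d=\dist(\zeta,\sigma(T))$ and $r$ is large, then
$d^{-1}h_r((\zeta-z)/d)=(\zeta-z)^{-1}$ on $\sigma(T)$. The estimate follows from
affine invariance.
\end{proof}

\section{Spectral resolutions}\label{resolutions}

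We first recall the theory in one variable \cite[Chapters 16 and 17]{Do}. A
\emph{spectral family} concentrated on $[-b,b]$ is a bounded family of
projections $F(\mu)$, $\mu\in\mR$, with $F(\mu)F(\mu')=F(\min(\mu,\mu'))$, which
is strongly right continuous, has strong left limits, and equals $0$ for
$\mu<-b$ and $I$ for $\mu\ge b$. The formula $A=\int\mu\,dF(\mu)$ is a bijection
from the spectral families concentrated on compact intervals to the
well-bounded operators of type~(B), and
\begin{equation}\label{parts}
 u(A)x=u(b)x-\int_{-b}^bu'(\mu)F(\mu)x\,d\mu,\qquad u\in C^1(\mR),\ x\in X.
\end{equation}

\begin{defn}
An $\ACP$ operator is \emph{of type~(B)} if it has a uniform splitting in which
each $\theta_1R+\theta_2S$ is of type~(B).
\end{defn}

This condition holds if $X$ is reflexive. More generally it holds if the
calculus $\psi$ is weakly compact, in the sense that each of the maps
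$f\mapsto\psi(f)x$ is weakly compact, because the calculi of the operators
$\theta_1R+\theta_2S$ factor through $\psi$.

The following notion is due to Ashton and Doust \cite[Definition 7.3]{AD}. As
we have no use for families of infinite radius, we build finiteness of the
radius into the definition. We abbreviate $E(H(\theta,\mu))$ to $E(\theta,\mu)$.

\begin{defn}
A \emph{half-plane spectral family} is a commuting family of projections
$\{E(H)\}_{H\in\HP}$ on $X$ such that
\begin{enumerate}
\item $K=\sup_H\norm{E(H)}$ is finite;
\item for some $b$ and all $\theta$, the map $\mu\mapsto E(\theta,\mu)$ is a
spectral family concentrated on $[-b,b]$;
\item $E(H)E(H')=0$ whenever $H\cap H'=\emptyset$.
\end{enumerate}
Its \emph{moments} are the operators $T_\theta=\int\mu\,dE(\theta,\mu)$. For an
open half-plane $G$ we put $E(G)=I-E(\mC\setminus G)$.
\end{defn}

These axioms say little about how different directions are related. On
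$X=\mC$, for instance, they are satisfied if $E(\theta,\mu)$ is $1$ for
$\mu\ge\Real(\theta^3)$ and $0$ otherwise. There are two natural ways of
strengthening them.

\begin{defn}
A half-plane spectral family is \emph{additive} if
$T_\theta=\theta_1T_1+\theta_2T_i$ for all $\theta\in\mT$. It is \emph{coherent}
if $E(G_1)E(G_2)E(G_3)=0$ whenever $G_1,G_2,G_3$ are half-planes, each open or
closed, with empty intersection.
\end{defn}

\begin{lem}\label{boolean}
A coherent family extends to a Boolean algebra homomorphism $A\mapsto E(A)$ on
$\NP$. The left limit $E(\theta,\mu-)$ is the projection of the interior of
$H(\theta,\mu)$. If $P$ is an intersection of $k\ge2$ half-planes, each open or
closed, then $\norm{E(P)}\le8kK^2$.
\end{lem}

\begin{proof}
Given $H_1,\dots,H_n\in\HP$, consider the $2^n$ products $\prod E(G_j)$ in which
$G_j$ is $H_j$ or its complement. They are disjoint projections with sum $I$. By
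Helly's theorem and coherence, a product is zero if the cell $\bigcap G_j$ is
empty. For a union $A$ of cells, let $E(A)$ be the sum of the corresponding
products. This is unchanged when more half-planes are added, and defines the
homomorphism. In particular $\chi_A\mapsto E(A)$ extends linearly.

Let $G_\delta=\{\lam_\theta<\mu-\delta\}$. Right continuity in the direction
$-\theta$ shows that $E(G_\delta)\to E(G_0)$ strongly as $\delta\downarrow0$.
Therefore
\[ E(G_0)-E(\theta,\mu-\delta)
  =\bigl(I-E(\theta,\mu-\delta)\bigr)\bigl(E(G_0)-E(G_\delta)\bigr)\to0 \]
strongly. Finally, $E(D)=I$ for a large square $D$, so Lemma~\ref{gram} gives the
norm bound for closed half-planes. The general case follows by taking strong
limits.
\end{proof}

The link with operators comes from the fact that a spectral family obtained
from a smooth calculus can be described without mentioning the calculus.

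\begin{lem}\label{intrinsic}
Let $\psi$ be a smooth calculus for $T$, and suppose that $\psi(\lam_\theta)$ is
well-bounded of type~(B), with spectral family $F$. Then
\[ \ran F(\mu)=X_T(H(\theta,\mu)),\qquad
 \ker F(\mu)=\overline{\bigcup_{\delta>0}X_T(\{\lam_\theta\ge\mu+\delta\})} . \]
\end{lem}

\begin{proof}
Let $H=H(\theta,\mu)$ and $V_\delta=\psi(s_{H,\delta})$. By \eqref{parts},
$V_\delta$ is an average of the projections $F(t)$ with
$\mu+\delta\le t\le\mu+2\delta$. Thus $V_\delta F(\mu)=F(\mu)$, and
\begin{equation}\label{limit}
 \psi(s_{H,\delta})\to F(\mu)\quad\text{strongly as }\delta\to0 .
\end{equation}
We now use \eqref{local}. If $x\in X_T(H)$ then $V_\delta x=x$ for all $\delta$,
so $F(\mu)x=x$. If $F(\mu)x=x$ then $x=V_\delta x$ lies in
$X_T(H(\theta,\mu+2\delta))$ for all $\delta$, so $x\in X_T(H)$. If
$x\in X_T(\{\lam_\theta\ge\mu+\delta\})$ then $V_\eps x=0$ for small $\eps$, so
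$F(\mu)x=0$. Lastly, if $F(\mu)x=0$ then $x$ is the limit of the vectors
$x-V_\delta x\in X_T(\{\lam_\theta\ge\mu+\delta\})$.
\end{proof}

For later use we allow a different calculus in each direction.

\begin{prop}\label{construct}
Suppose that for each $\theta\in\mT$ the operator $T$ has a smooth calculus
$\psi_\theta$, and that the operators $\psi_\theta(\lam_\theta)$ are uniformly
well-bounded and of type~(B). Then their spectral families $E(\theta,\cdot)$ form
a coherent half-plane spectral family. This family depends only on $T$, and it
commutes with every operator which commutes with $T$.
\end{prop}

\begin{proof}
By \eqref{limit}, $\norm{E(H)}\le2M$. By Lemma~\ref{intrinsic}, the range and
kernel of $E(H)$ depend only on $T$ and are invariant under its commutant. So
$E(H)$ commutes with the commutant of $T$. In particular it commutes with $T$,
and hence with each $E(H')$. The same lemma shows that $E(H)=I$ if
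$\sigma(T)\subseteq H$, and that $E(H)=0$ if $\sigma(T)\cap H=\emptyset$.

It remains to prove coherence. If $G=\{\lam_\theta>\mu\}$, then $E(G)$ is the
strong limit as $\delta\downarrow0$ of the projections
$I-E(\theta,\mu+\delta)$, and each of these has range in $X_T(F)$ for some closed
set $F\subseteq G$. Suppose that $G_1\cap G_2\cap G_3=\emptyset$, and make this
approximation for those $G_j$ which are open. We obtain a product of three
commuting projections whose range lies in
$X_T(F_1)\cap X_T(F_2)\cap X_T(F_3)$, where $F_j\subseteq G_j$. This space is
$X_T(\emptyset)=\{0\}$. Now let $\delta\to0$.
\end{proof}

\begin{thm}\label{spectral}
On any Banach space, the formula
\[ T=\int\mu\,dE(1,\mu)+i\int\mu\,dE(i,\mu) \]
defines a bijection from the additive half-plane spectral families onto the
$\ACP$ operators of type~(B). Every additive family is coherent. Moreover
$\ran E(H)=X_T(H)$ for all $H\in\HP$, and an operator commutes with $T$ if and
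only if it commutes with every $E(H)$.
\end{thm}

\begin{proof}
Let $E$ be additive. Its moments commute and are of type~(B), and by
\eqref{parts} they are uniformly well-bounded. Thus $T=T_1+iT_i$ is a uniform
splitting, and $T$ is an $\ACP$ operator of type~(B) by Theorem~\ref{splitting}.
The smooth calculus $\psi$ of $(T_1,T_i)$ satisfies
$\psi(\lam_\theta)=T_\theta$. So $E$ is the family which
Proposition~\ref{construct} attaches to $T$. This proves that the map is
injective and, with Lemma~\ref{intrinsic}, gives the stated properties of $E$.

Conversely, let $T=R+iS$ be a uniform splitting of type~(B). Applying
Proposition~\ref{construct} to its smooth calculus produces a half-plane spectral
family with moments $\theta_1R+\theta_2S$. This family is additive and is mapped
to $T$.
\end{proof}

In particular the uniform splitting of type~(B) is unique. Coherence is the more
primitive of our two axioms, and one might hope that it would suffice by itself.
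The next example, which uses the translation invariants of polygons introduced
by Hadwiger and Glur \cite{HG}, shows that it does not.

\begin{ex}\label{exotic}
There is a coherent half-plane spectral family which is not additive.

Let $a(\theta)=\Real(\theta^3)$ and $D=[0,1]^2$. Let $\mathcal S$ be the span of
the indicator functions of convex polygons in $D$, with functions identified if
they agree almost everywhere. There is a linear functional $v$ on $\mathcal S$
such that
\[ v(\chi_P)=\int_{\partial P}a(\mathbf n)\,ds , \]
where $\mathbf n$ is the outward unit normal. Indeed, $v(g)$ is found by
integrating $a(\mathbf n)$ times the drop of $g$ in the direction $\mathbf n$
along each line of discontinuity, and since $a$ is odd the choice of
$\mathbf n$ on that line is immaterial. Put $\norm{g}=\sup_P|v(g\chi_P)|$, with
$P$ ranging over all convex polygons. This is finite, as a convex polygon in $D$
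has perimeter at most $4$. Let $X$ be the Banach space obtained from this
seminorm. Then $v\in X^*$, and multiplication by $\chi_H$ defines a contractive
projection $E(H)$ on $X$.

The smooth function $\mathbf n\mapsto a(\mathbf n)-a(\theta)\,\mathbf n\cdot\theta$
vanishes at $\pm\theta$, so it is bounded by $C|\mathbf n\cdot i\theta|$. Also
$\int_{\partial P}\mathbf n\,ds=0$. If the convex polygon $P$ lies in a strip
$\{\mu\le\lam_\theta\le\mu+\delta\}$, it follows that
\[ |v(\chi_P)|\le C\int_{\partial P}|\mathbf n\cdot i\theta|\,ds\le2C\delta . \]
Hence $\mu\mapsto E(\theta,\mu)$ is strongly continuous. The remaining axioms,
and coherence, are immediate. For almost every $\mu$,
\[ v(E(\theta,\mu)\chi_D)=\int_{\partial D\cap H(\theta,\mu)}a(\mathbf n)\,ds
   +a(\theta)\operatorname{length}(D\cap\{\lam_\theta=\mu\}). \]
Substituting this into \eqref{parts} gives
\[ v(T_\theta\chi_D)=\int_{\partial D}\lam_\theta\,a(\mathbf n)\,ds-a(\theta). \]
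The integral is linear in $\theta$, but $a$ is not. So $E$ is not additive.
\end{ex}

\section{Operators on Hilbert space}\label{hilbert}

In this section $X$ is a Hilbert space. We shall show that the behaviour in
Example~\ref{exotic} cannot occur here. Constants denoted by $C$ may depend on
the numbers $K$ and $b$ associated with the family under discussion.

We need the theorem of Gurari\u{\i}, Gurari\u{\i} and James \cite{GG,Ja}. For
each $K\ge1$ there are $2<q<\infty$ and $C$ such that
$(\sum\norm{x_j}^q)^{1/q}\le C\norm{\sum x_j}$ for every finite sequence in a
Hilbert space with basis constant at most $K$. (It has been applied to spectral
families of one variable in \cite{Bl,Be}.) Put $\alpha=1-2/q$, so that
$0<\alpha<1$. If $0=P_0,P_1,\dots,P_m=I$ is an increasing chain of commuting
projections of norm at most $K$, then H\"older's inequality gives
\begin{equation}\label{chain}
 \sum_{j=1}^m\norm{(P_j-P_{j-1})x}^2\le Cm^\alpha\norm{x}^2 .
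\end{equation}

For $n\ge1$ let $\cQ_n$ be the partition of the plane into the squares
$(\frac jn,\frac{j+1}n]\times(\frac kn,\frac{k+1}n]$. If $E$ is coherent, then the
projections $E(Q)$, $Q\in\cQ_n$, are disjoint, all but finitely many are zero, and
their sum is $I$. Moreover
\begin{equation}\label{small}
 \norm{T_\theta x-(z\cdot\theta)x}\le Cn^{-1}\norm{x},
 \qquad x\in\ran E(Q),\ z\in\overline Q .
\end{equation}
To see this, note that by \eqref{parts} the vector on the left is the integral
over $\mu$ of $\chi_{[z\cdot\theta,\infty)}(\mu)x-E(\theta,\mu)x$, and that the
integrand vanishes when $|\mu-z\cdot\theta|>2/n$.

The key estimate is the second part of the next lemma. It says that for an
additive family, the bound for about $n^2$ squares is no worse than the bound
\eqref{chain} for about $n$ parallel strips.

\begin{lem}\label{squares}
Let $E$ be a coherent half-plane spectral family on $X$. Then
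\[ \sum_{Q\in\cQ_n}\bigl(\norm{E(Q)x}^2+\norm{E(Q)^*x}^2\bigr)
   \le Cn^{2\alpha}\norm{x}^2 . \]
If $E$ is additive, then $n^{2\alpha}$ may be replaced by $n^\alpha$.
\end{lem}

\begin{proof}
For the first statement, apply \eqref{chain} to the vertical strips and then to
the horizontal strips, and do the same for their adjoints.

Suppose that $E$ is additive. Let $T=T_1+iT_i$, let $\psi$ be the smooth calculus
of $(T_1,T_i)$, and put $U(\xi)=\exp(-i(\xi_1T_1+\xi_2T_i))$. Additivity says that
$U(t\theta)=e^{-itT_\theta}$. Let $\norm{x}=1$, fix $\theta$, and set $h=1/n$ and
\[ \Phi(\mu)=\bigl(E(\theta,\mu+h)-E(\theta,\mu)\bigr)x . \]
By \eqref{chain},
\[ \int_\mR\norm{\Phi(\mu)}^2\,d\mu
   =\int_0^h\sum_{j}\norm{\Phi(\mu+jh)}^2\,d\mu\le Cn^{\alpha-1}, \]
while \eqref{parts} gives
\[ \int_\mR e^{-it\mu}\Phi(\mu)\,d\mu=\frac{e^{ith}-1}{it}\,U(t\theta)x . \]
For $|t|\le n$ the scalar factor has modulus at least $h/2$. Plancherel's theorem
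for Hilbert space valued functions shows that
$\int_0^n\norm{U(t\theta)x}^2\,dt\le Cn^{1+\alpha}$. This holds in every direction,
so in polar coordinates
\begin{equation}\label{mean}
 \int_{|\xi|\le n}\norm{U(\xi)x}^2\,d\xi\le Cn^{2+\alpha},\qquad n\ge1 .
\end{equation}

Choose $\varphi\in C_c^\infty$ equal to $1$ on $\{|\zeta|\le2\}$, and let
$\varphi_z(\zeta)=\varphi(n(\zeta-z))$. By Fourier inversion,
\[ \psi(\varphi_z)x=(2\pi n)^{-2}\int\widehat\varphi(\xi/n)\,e^{-i\xi\cdot z}\,
   U(-\xi)x\,d\xi . \]
Apply Plancherel's theorem again, and use \eqref{mean} at the radii $2^jn$
together with the rapid decay of $\widehat\varphi$. This gives
\[ \int\norm{\psi(\varphi_z)x}^2\,dz
  \le Cn^{-4}\int|\widehat\varphi(\xi/n)|^2\,\norm{U(-\xi)x}^2\,d\xi
  \le Cn^{\alpha-2}. \]
If $z\in Q$ then $\varphi_z=1$ near $\overline Q$, and
$\ran E(Q)\subseteq X_T(\overline Q)$ by Lemma~\ref{intrinsic}. So
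$E(Q)=\psi(\varphi_z)E(Q)=E(Q)\psi(\varphi_z)$, and
$\norm{E(Q)x}\le C\norm{\psi(\varphi_z)x}$. Squaring, averaging over $z\in Q$ and
summing over $Q$ gives $\sum\norm{E(Q)x}^2\le Cn^\alpha$.

The operator identities used here remain valid when adjoints are taken, and
\eqref{chain} applies to the adjoint projections. The same argument therefore
bounds $\sum\norm{E(Q)^*x}^2$.
\end{proof}

\begin{thm}\label{rigid}
Every coherent half-plane spectral family on a Hilbert space is additive.
\end{thm}

\begin{proof}
Let $N_\theta=T_\theta-\theta_1T_1-\theta_2T_i$. These operators commute with $E$,
and by \eqref{small} the restriction of $N_\theta$ to $\ran E(Q)$ has norm at most
$C/n$ for $Q\in\cQ_n$. By the first part of Lemma~\ref{squares},
\[ |\ip{N_\theta N_\eta x}{y}|
 =\Bigl|\sum_{Q\in\cQ_n}\ip{N_\theta N_\eta E(Q)x}{E(Q)^*y}\Bigr|
 \le Cn^{2\alpha-2}\norm{x}\norm{y}. \]
Letting $n\to\infty$ shows that $N_\theta N_\eta=0$ for all $\theta,\eta\in\mT$.

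Let $Y$ be the closed span of the ranges of all the $N_\eta$. It is invariant
under $E$, so $E$ induces half-plane spectral families $E_0$ on $X/Y$ and $E_1$ on
$Y$, both bounded by $K$. Each $N_\theta$ maps $X$ into $Y$ and vanishes on $Y$.
Hence $E_0$ and $E_1$ are both additive, and the second part of
Lemma~\ref{squares} applies to them.

Fix $\theta$, and let $N:X/Y\to Y$ be the operator induced by $N_\theta$. Then
$NE_0(Q)=E_1(Q)N$. If $u\in\ran E_0(Q)$ and $x\in X$ is any representative of $u$,
then $Nu=N_\theta E(Q)x$. It follows that $\norm{Nu}\le Cn^{-1}\norm{u}$. For
arbitrary $u\in X/Y$ and $y\in Y$ we now have
\[ |\ip{Nu}{y}|=\Bigl|\sum_{Q\in\cQ_n}\ip{NE_0(Q)u}{E_1(Q)^*y}\Bigr|
   \le Cn^{\alpha-1}\norm{u}\norm{y}\to0 . \]
Thus $N_\theta=0$.
\end{proof}

We can now identify our class inside that of Berkson and Gillespie. Note that
condition (2) below assumes no relation between the splittings for different
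values of $\theta$.

\begin{thm}\label{hilbert-main}
For an operator $T$ on a Hilbert space, the following are equivalent.
\begin{enumerate}
\item $T$ is an $\ACP(\sigma(T))$ operator.
\item For each $\theta\in\mT$ there are commuting well-bounded operators $A_\theta$
and $B_\theta$ with $\bar\theta T=A_\theta+iB_\theta$, and the family
$\{A_\theta\}$ is uniformly well-bounded.
\item $T=T_1+iT_i$, where $T_1$ and $T_i$ are moments of a coherent half-plane
spectral family.
\end{enumerate}
The family in {\rm(3)} is uniquely determined by $T$.
\end{thm}

\begin{proof}
Since $\bar\theta\lam=\lam_\theta+i\lam_{i\theta}$, Theorem~\ref{splitting} shows
that (1) implies (2). Assume (2). Composing the smooth calculus of
$(A_\theta,B_\theta)$ with a rotation gives a smooth calculus $\psi_\theta$ for $T$
with $\psi_\theta(\lam_\theta)=A_\theta$. Proposition~\ref{construct} produces a
coherent family with $T_\theta=A_\theta$. By Lemma~\ref{intrinsic}, the operators
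$B_1=\psi_1(\lam_i)$ and $A_i=\psi_i(\lam_i)$ have the same spectral family. So
$B_1=T_i$, and (3) holds. Theorems~\ref{rigid}, \ref{spectral} and~\ref{synthesis}
show that (3) implies (1), and give the uniqueness.
\end{proof}

Lemma~\ref{squares} also leads to an integral over the spectrum. Let
$\Lip_\gamma(\sigma)$ denote the Banach algebra of functions on $\sigma$ which are
H\"older continuous with exponent $\gamma$.

\begin{thm}\label{riemann}
Let $T$ and $E$ be as in Theorem~\ref{hilbert-main}, and let $\alpha<\gamma\le1$.
For each square $Q$ whose closure meets $\sigma(T)$, choose
$z_Q\in\overline Q\cap\sigma(T)$. Then for $f\in\Lip_\gamma(\sigma(T))$ the limit
\[ \int_{\sigma(T)}f\,dE=\lim_{m\to\infty}
   \sum_{Q\in\cQ_{2^m},\ \overline Q\cap\sigma(T)\ne\emptyset}f(z_Q)E(Q) \]
exists in the operator norm and is independent of the points $z_Q$. It defines a
bounded unital homomorphism from $\Lip_\gamma(\sigma(T))$ to $B(X)$, and
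\[ T=\int_{\sigma(T)}z\,dE(z). \]
\end{thm}

\begin{proof}
By Lemma~\ref{squares} and the Cauchy--Schwarz inequality,
\[ \Bigl\lVert\sum_{Q\in\cQ_n}c_QE(Q)\Bigr\rVert\le Cn^\alpha\sup_Q|c_Q| . \]
Write $\Sigma_m(f)$ for the sum in the statement. The omitted squares have
$E(Q)=0$, because $\ran E(Q)\subseteq X_T(\overline Q)$. So each $\Sigma_m$ is a
bounded unital homomorphism. Comparing each square with its parent gives
\[ \norm{\Sigma_{m+1}(f)-\Sigma_m(f)}
   \le C2^{-m(\gamma-\alpha)}\norm{f}_{\Lip_\gamma}, \]
and a change of the points $z_Q$ alters $\Sigma_m(f)$ by at most a similar amount.
This proves everything but the last formula. For that, \eqref{small} gives
\[ |\ip{(T-\Sigma_m(\lam))x}{y}|
 =\Bigl|\sum_Q\ip{(T-z_Q)E(Q)x}{E(Q)^*y}\Bigr|
 \le C2^{-m(1-\alpha)}\norm{x}\norm{y}. \qedhere \]
\end{proof}

Two directions would not be enough for this. If the eigenvalues in
Example~\ref{grid} are replaced by $(j+ik)/n$, then $R$ and $S$ remain
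well-bounded, but the same argument shows that $R+iS$ does not even have a
Lipschitz functional calculus.

We end this section with the analogue of Dunford's decomposition of a spectral
operator.

\begin{cor}
Suppose that a Hilbert space operator $V$ commutes with a coherent half-plane
spectral family $E$, and that $\sigma(V|\ran E(H))\subseteq H$ for all $H\in\HP$.
Then $V=T+N$, where $T$ is an $\ACP$ operator and $N$ is a quasinilpotent operator
commuting with $T$.
\end{cor}

\begin{proof}
Take $T=T_1+iT_i$ and $N=V-T$. If $Q\in\cQ_n$ and $Q\subseteq H$, then $\ran E(Q)$
has a $V$-invariant complement in $\ran E(H)$. Hence
$\sigma(V|\ran E(Q))\subseteq\overline Q$. By \eqref{small}, the restriction of $N$
to $\ran E(Q)$ has spectral radius at most $C/n$. As $X$ is the direct sum of
finitely many of these ranges, the same is true of $N$, for every $n$.
\end{proof}

\section{Extending the functional calculus}\label{extending}

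Let $X$ once more be any Banach space. Let $T$ be an $\ACP$ operator of type~(B),
with half-plane spectral family $E$, and let $\psi$ be the smooth calculus of
$(T_1,T_i)$. There is an obvious way to try to integrate a function of the form
\eqref{rep}. The difficulty is that $\nu$ is far from unique, while $E$ may give
weight to individual lines and points.

\begin{thm}\label{bv}
If $f\in\BVP$ is given by \eqref{rep}, then the Bochner integral
\[ \Psi(f)x=\int_\Omega E(P_\omega)x\,d\nu(\omega),\qquad x\in X, \]
does not depend on the choice of $\nu$. The map $\Psi:\BVP\to B(X)$ is a unital
homomorphism of norm at most $8K^2$. It satisfies $\Psi(\chi_A)=E(A)$ for
$A\in\NP$ and $\Psi(g)=\psi(g)$ for $g\in C_c^\infty$, and $\Psi(f)=0$ if $f$
vanishes on a neighbourhood of $\sigma(T)$.
\end{thm}

We deal first with the case in which all the sets lie on lines. Fix $x\in X$, and
let $X_0$ be the closure of $\{\psi(g)x:g\in C^\infty\}$, which is separable. For
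$\omega=(H_1,\dots,H_k)$, \eqref{limit} gives
\begin{equation}\label{product}
 E(P_\omega)x=\lim_{\delta\to0}\psi(s_{H_1,\delta}\cdots s_{H_k,\delta})x .
\end{equation}
The approximating vectors are continuous in $\omega$, so
$\omega\mapsto E(P_\omega)x$ is a Borel map into $X_0$. By inclusion and exclusion
the same holds if some of the half-planes are open, and $E(A)x\in X_0$ for all
$A\in\NP$. Together with Lemma~\ref{boolean}, this shows that the integrals below
exist.

By an \emph{interval} we mean any convex subset of a line. An interval is an
intersection of at most four open or closed half-planes, so the projections of
intervals are uniformly bounded.

\begin{lem}\label{lines}
Let $\tau\mapsto(\ell_\tau,I_\tau)$ be a Borel family of lines $\ell_\tau$ and
intervals $I_\tau\subseteq\ell_\tau$, and let $\rho$ be a complex Borel measure on
the parameter space. If $\int\chi_{I_\tau}(z)\,d\rho(\tau)=0$ for every $z\in\mC$,
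then $\int E(I_\tau)x\,d\rho(\tau)=0$.
\end{lem}

\begin{proof}
For $p\in\mC$ let $x_p=E(\{p\})x$. If $p\ne q$ then $E(\{p\})(x_p-x_q)=x_p$, so
$\norm{x_p-x_q}\ge c\norm{x_p}$. Since $X_0$ is separable, the set
$Z=\{p:x_p\ne0\}$ is countable. For a line $\ell$ which meets $Z$ at most once, let
$y_\ell=E(\ell\setminus Z)x$. For distinct lines of this kind
$E(\ell)(y_\ell-y_{\ell'})=y_\ell$, so again only countably many $y_\ell$ are
nonzero. We may therefore choose a countable set $\cL$ of lines such that each
$\ell\notin\cL$ meets $Z$ at most once and satisfies $y_\ell=0$ and
$|\rho|\{\tau:\ell_\tau=\ell\}=0$.

Write $\rho=\rho_0+\sum_{\ell\in\cL}\rho_\ell$, where $\rho_\ell$ is the restriction
of $\rho$ to $\{\tau:\ell_\tau=\ell\}$. For $j\in\{0\}\cup\cL$ put
$f_j=\int\chi_{I_\tau}\,d\rho_j$. We claim that
\begin{equation}\label{atoms}
 \sum_{p\in\mC}|f_j(p)|\le2\norm{\rho_j}
 \qquad\text{and}\qquad
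 \int E(I_\tau)x\,d\rho_j=\sum_{p\in Z}f_j(p)x_p .
\end{equation}
Since $\sum_jf_j=0$, the lemma follows on summing over $j$, the double series
being absolutely convergent.

Consider $j=0$. For distinct points $p$, the sets $\{\tau:p\in\ell_\tau\}$ meet
pairwise in $|\rho_0|$-null sets. This gives the first part of \eqref{atoms}. If
$\ell_\tau\notin\cL$ then $E(I_\tau\setminus Z)x=E(I_\tau)y_{\ell_\tau}=0$. Thus
$E(I_\tau)x=\sum_{p\in Z}\chi_{I_\tau}(p)x_p$, with at most one nonzero term, and
this gives the second part.

Now let $\ell\in\cL$. The function $f_0$ vanishes off a countable set, and the other
lines of $\cL$ meet $\ell$ in a countable set. As $\sum_jf_j=0$, the function
$f_\ell$ also vanishes off a countable set. Use $t=\lam_\eta$ as a coordinate on
$\ell$, where $\eta$ is a unit vector along $\ell$. Discard the empty intervals, let
$a_\tau\le b_\tau$ be the endpoints of $I_\tau$ in $[-\infty,\infty]$, and put
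$I_\tau'=\{z\in\ell:a_\tau<t\le b_\tau\}$. The sets $I_\tau$ and $I'_\tau$ differ in
at most two points. So if $f'=\int\chi_{I'_\tau}\,d\rho_\ell$, then
$\sum_p|(f_\ell-f')(p)|\le2\norm{\rho_\ell}$ and
\[ \int\bigl(E(I_\tau)-E(I'_\tau)\bigr)x\,d\rho_\ell
   =\sum_{p\in Z}(f_\ell-f')(p)x_p . \]
The function $f'$ is left continuous on $\ell$ and vanishes off a countable set, so
$f'=0$. Let $\kappa$ be the image of $\rho_\ell$ under $\tau\mapsto b_\tau$ minus its
image under $\tau\mapsto a_\tau$. Then $\kappa([t,\infty])=f'(t)=0$ for all real $t$,
so $\kappa$ vanishes on $(-\infty,\infty]$. With the conventions $E(\eta,-\infty)=0$
and $E(\eta,\infty)=I$,
\[ \int E(I'_\tau)x\,d\rho_\ell=E(\ell)\int E(\eta,t)x\,d\kappa(t)=0 . \]
This proves \eqref{atoms} for $j=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bv}]
For $\varphi\in C_c^\infty$ and $g\in C^\infty$, the continuity of $\psi$ gives
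$\psi(\varphi*g)=\int\varphi(h)\psi(g(\cdot-h))\,dh$. Apply this to the products in
\eqref{product} and let $\delta\to0$. By dominated convergence,
\begin{equation}\label{average}
 \psi(\varphi*\chi_{P_\omega})x=\int\varphi(h)E(P_\omega+h)x\,dh .
\end{equation}

Suppose that $\nu$ represents the zero function. We must show that
$\int E(P_\omega)x\,d\nu=0$. Let $\varphi_\delta$ be a smooth probability density
supported in the rectangle $\Gamma_\delta=(\delta,2\delta)\times(\delta^2,2\delta^2)$.
By \eqref{fubini} and \eqref{average},
\begin{equation}\label{zero}
 \int\!\!\int\varphi_\delta(h)E(P_\omega+h)x\,dh\,d\nu(\omega)=0 .
\end{equation}
For fixed $\theta$ and all small $\delta$, the number $h\cdot\theta$ has one fixed
sign for $h\in\Gamma_\delta$. Given $H=H(\theta,\mu)$, let $H^\flat$ be $H$ if this
sign is positive, and the interior of $H$ if it is negative. Since
$H+h=H(\theta,\mu+h\cdot\theta)$, right continuity and Lemma~\ref{boolean} show that
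$E(H+h)\to E(H^\flat)$ strongly as $\delta\to0$, uniformly for $h\in\Gamma_\delta$.
Likewise $\chi_{H+h}(z)\to\chi_{H^\flat}(z)$ for every $z$. Put
$P^\flat_\omega=\bigcap_jH_j^\flat$. Dominated convergence in \eqref{zero}, and in the
corresponding scalar identity, gives
\begin{equation}\label{flat}
 \int E(P^\flat_\omega)x\,d\nu=0,\qquad
 \int\chi_{P^\flat_\omega}(z)\,d\nu=0\quad(z\in\mC).
\end{equation}

The set $P_\omega\setminus P_\omega^\flat$ is the disjoint union of the intervals
\[ I_{\omega,j}=H_1^\flat\cap\dots\cap H_{j-1}^\flat\cap(H_j\setminus H_j^\flat)
   \cap H_{j+1}\cap\dots\cap H_k,\qquad1\le j\le k=|\omega|, \]
where $I_{\omega,j}\subseteq\partial H_j$. As $\int|\omega|\,d|\nu|<\infty$, the
measure $\nu$ and counting measure define a finite measure $\rho$ on the pairs
$(\omega,j)$. By the second part of \eqref{flat}, $\rho$ satisfies the hypothesis of
Lemma~\ref{lines}. Hence $\int E(P_\omega\setminus P_\omega^\flat)x\,d\nu=0$. Adding
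the first part of \eqref{flat} gives $\int E(P_\omega)x\,d\nu=0$, so $\Psi$ is well
defined.

The norm estimate comes from Lemma~\ref{boolean}. Multiplicativity follows from
Fubini's theorem and the identity $E(P\cap P')=E(P)E(P')$. For $A\in\NP$ the function
$\chi_A$ is a finite linear combination of functions $\chi_{P_\omega}$, so
$\Psi(\chi_A)=E(A)$; in particular $\Psi(1)=I$. For $g\in C_c^\infty$, equations
\eqref{quadrant} and \eqref{average} show that $\Psi(g)=\psi(g)$. Finally, if $f$
vanishes near $\sigma(T)$, choose $g\in C_c^\infty$ equal to $1$ near $\sigma(T)$ with
$fg=0$. Then $\Psi(f)=\Psi(f)\psi(g)=\Psi(fg)=0$.
\end{proof}

For smooth functions, Theorem~\ref{synthesis} removes the need for a neighbourhood in
the last statement of Theorem~\ref{bv}. On Hilbert space, Theorem~\ref{riemann} shows
that much rougher functions can be integrated using only their values on the
spectrum. This suggests the following problem.

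\begin{quest}
Let $T$ be an $\ACP$ operator on a Hilbert space. Is $\Psi(f)=0$ for every $f\in\BVP$
which vanishes on $\sigma(T)$?
\end{quest}

\end{document}
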